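\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\md}[1]{#1\mbox{\rm -mod}}
\newcommand{\sS}{\mathscr S}
\newcommand{\sF}{\mathscr F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\tri}[3]{\left[\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right]}

\title[The classification of RSS equivalences]{Bimodule monomorphism categories\\ and the classification of RSS equivalences}
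\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiong, Zhang and Zhang constructed a Ringel-Schmidmeier-Simson (RSS) equivalence between the monomorphism category $\sS(A,M,B)$ and the epimorphism category $\sF(A,M,B)$ of an exchangeable bimodule $_AM_B$ over Artin algebras. They asked when an RSS equivalence exists, and whether it is unique. For an arbitrary bimodule, we prove that the two categories are equivalent, as abstract categories, if and only if $M$ is projective on both sides and its two duals agree up to invertible bimodules. Every linear equivalence is given by a two-sided cotilting module. Both questions are then answered. An RSS equivalence exists precisely when the twists can be chosen to fix every module up to isomorphism, which is strictly weaker than exchangeability. The RSS equivalences form a torsor under an explicit group, and they may differ on objects. These two answers hold over all rings. The criterion for abstract equivalence holds over noetherian rings, but not over all rings.

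\vskip5pt
{\it Keywords$:$} monomorphism category, epimorphism category, RSS equivalence, twisted exchangeable bimodule, Frobenius functor, cotilting module
\end{abstract}
\maketitle

\section{\bf Introduction and preliminaries}

\subsection{} Unless stated otherwise, $A$ and $B$ are Artin algebras over a commutative artinian ring $R$, modules are finitely generated, $\D$ is the usual duality, and $M$ is an $A$-$B$-bimodule on which $R$ acts centrally. Functors, ring automorphisms and invertible bimodules are not required to respect the action of $R$.

A left module over $\Lambda=\tri AMB$ is a triple $(X,Y,\phi)$ with $\phi: M\otimes_BY\to X$ an $A$-map. We write the same module as $[X,Y,\psi]$, where $\psi:Y\to\Hom_A(M,X)$ is adjoint to $\phi$. The {\it monomorphism category} $\sS(A,M,B)$ is the full subcategory where $\phi$ is monic, and the {\it epimorphism category} $\sF(A,M,B)$ is the one where $\psi$ is epic. Each contains a copy of $\md A$ and of $\md B$, via
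$$iX=(X,0,0),\quad jY=(M\otimes_BY,Y,\Id);\qquad i'X=[X,\Hom_A(M,X),\Id],\quad j'Y=[0,Y,0].$$
An {\it RSS equivalence} ([XZZ, Def. 5.1]) is an equivalence $\Phi:\sS(A,M,B)\to\sF(A,M,B)$ with $\Phi iX\cong i'X$ and $\Phi jY\cong j'Y$ for all $X$ and $Y$. The definition does not ask these isomorphisms to be natural. If they can be so chosen, we call $\Phi$ a {\it natural} RSS equivalence.

The prototype is the cokernel functor for $M={}_AA_A$, used by C. Ringel and M. Schmidmeier [RS]. Versions for chains and for quivers with monomial relations are in [S] and [ZX]. B. L. Xiong, P. Zhang and Y. H. Zhang [XZZ, Thm. 1.4] proved that an RSS equivalence exists if $M$ is exchangeable (see Subsection 1.5). They left two problems ([XZZ, 5.5]): to find a necessary and sufficient condition for existence, and to decide uniqueness.

Later, RSS equivalences were constructed over certain Morita rings ([GML]). N. Gao, J. K\"ulshammer, S. Kvamme and C. Psaroudakis [GKKP], building on [Kv], generalized the cokernel functor to a relative Nakayama functor. They work with a Frobenius functor, which for a bimodule is again exchangeability. The two categories over arbitrary rings are studied in [LX]. To our knowledge, no converse to [XZZ, Thm. 1.4] has been obtained. This paper solves both problems, and it also determines when there is any equivalence at all.

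\subsection{} Consider the $B$-$A$-bimodules ${}^*M=\Hom_A(M,A)$ and $M^*=\Hom_{B^{op}}(M,B)$. We call $M$ {\it twisted exchangeable} if $_AM$ and $M_B$ are projective, and there are invertible bimodules $_AP_A$, $_BQ_B$ and a bimodule isomorphism
\begin{equation}\label{twist}
g:\ {}^*M\otimes_AP\longrightarrow Q\otimes_BM^*.
\end{equation}
Two such triples $(P,Q,g)$ and $(P_1,Q_1,g_1)$ are {\it isomorphic} if $g_1(1\otimes s)=(t\otimes1)g$ for some bimodule isomorphisms $s:P\to P_1$ and $t:Q\to Q_1$. Write $\Ima$ for the essential image of a functor. An equivalence is {\it standard} if it takes $\Ima i$ onto $\Ima i'$ and $\Ima j$ onto $\Ima j'$, up to isomorphisms.

\begin{thm}\label{main}
Let $M$ be an arbitrary $A$-$B$-bimodule.

\vskip5pt
$(1)$ The following are equivalent$:$

\hskip20pt {\rm (i)} the categories $\sS(A,M,B)$ and $\sF(A,M,B)$ are equivalent$;$

\hskip20pt {\rm (ii)} there is a standard equivalence $\sS(A,M,B)\to\sF(A,M,B);$

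\hskip20pt {\rm (iii)} $M$ is twisted exchangeable.

\vskip5pt
$(2)$ In this case, the isomorphism classes of standard equivalences correspond bijectively to those of triples $(P,Q,g)$ as in \eqref{twist}. If no nonzero central idempotent of $A$ annihilates $M$, then every equivalence is standard.

\vskip5pt
$(3)$ Every $R$-linear equivalence $\sS(A,M,B)\to\sF(A,M,B)$ is isomorphic to $\D\Hom_\Lambda(-,T)$, where $T$ is a $\Lambda$-$\Lambda$-bimodule which is cotilting on both sides, and $\sS(A,M,B)={}^\perp({}_\Lambda T)$.
\end{thm}

Here ${}^\perp T$ consists of the modules $L$ with ${\rm Ext}^n_\Lambda(L,T)=0$ for all $n\ge1$. Condition (i) involves neither exactness nor any compatibility with $i$ and $j$. The main work is to show that the additive category remembers enough of this structure.

\subsection{} We denote the twist of a module by a ring automorphism by a subscript on the appropriate side. Call an automorphism $\alpha$ of $A$ {\it stationary} if $_\alpha X\cong X$ for every left $A$-module $X$. Inner automorphisms are stationary, and so are all automorphisms of $k[x]/(x^n)$, where $k$ is a field. The first problem has the following answer.

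\begin{thm}\label{exist}
Let $M$ be an arbitrary $A$-$B$-bimodule.

\vskip5pt
$(1)$ An {\rm RSS} equivalence exists if and only if $_AM$ and $M_B$ are projective and $({}^*M)_\alpha\cong{}_\beta(M^*)$ as $B$-$A$-bimodules, for some stationary automorphisms $\alpha$ of $A$ and $\beta$ of $B$.

\vskip5pt
$(2)$ A natural {\rm RSS} equivalence exists if and only if $M$ is exchangeable.
\end{thm}

The three conditions on $M$ in Theorems \ref{main} and \ref{exist} are pairwise different, even over an algebraically closed field (Examples \ref{quantum} and \ref{norss}).

For the second problem, put $e=\tri100\in\Lambda$. Let $\Gamma(A,M,B)$ be the group of automorphisms of $\Lambda$ which fix $e$ and induce stationary automorphisms of $A$ and $B$, modulo the inner automorphisms among them. Write $Z(A)^\times$ for the group of central units of $A$.

\begin{thm}\label{unique}
$(1)$ If an {\rm RSS} equivalence exists, then $\Gamma(A,M,B)$ acts simply transitively on the isomorphism classes of {\rm RSS} equivalences, by $(\gamma\cdot\Phi)(L)=\Phi({}_\gamma L)$. So uniqueness holds if and only if this group is trivial.

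\vskip5pt
$(2)$ If $M$ is exchangeable, then the group
$$\Aut({}_AM_B)\big/\{m\mapsto umv\mid u\in Z(A)^\times,\ v\in Z(B)^\times\}$$
acts simply transitively on the isomorphism classes of natural {\rm RSS} equivalences.
\end{thm}

There may be infinitely many natural RSS equivalences, any two of which differ on objects (Example \ref{many}).

\subsection{} The method applies beyond Artin algebras.

\begin{thm}\label{rings}
Let $A$ and $B$ be rings and $M$ any $A$-$B$-bimodule. Use all modules instead of the finitely generated ones, and read ``projective'' as ``finitely generated projective'' in the conditions on $M$.

\vskip5pt
$(1)$ Theorems \ref{exist} and \ref{unique} remain true.

$(2)$ Theorem \ref{main}$(1)$ and $(2)$ remain true if $A$ and $B$ satisfy the ascending chain condition on two-sided ideals.

$(3)$ Without a chain condition, $\sS(A,M,B)$ and $\sF(A,M,B)$ can be equivalent although $M_B$ is not flat.
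\end{thm}

\subsection{\bf Conditions on a bimodule} By [XZZ, 1.6], $M$ is {\it exchangeable} if and only if it is projective on both sides and ${}^*M\cong M^*$ as bimodules. Such bimodules are also known as Frobenius bimodules, and their description by adjoint functors goes back to K. Morita [Mo]. The twisted notion is not new either: it corresponds to the Frobenius functors of the second kind, described in terms of bimodules by S. Caenepeel, E. De Groot and G. Militaru [CDM].

\begin{exm}\label{selfinj}
Let $A$ and $B$ be selfinjective, so that $\D A$ and $\D B$ are invertible bimodules. If $M$ is projective on both sides, then ${}^*M\otimes_A\D A\cong\D M\cong\D B\otimes_BM^*$. Hence in this case Theorem \ref{main} says that $\sS(A,M,B)\simeq\sF(A,M,B)$ if and only if $_AM$ and $M_B$ are projective.
\end{exm}

\section{\bf Equivalences between monomorphism and epimorphism categories}

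\subsection{} We work in a self-dual setting. Let $G:\cB\to\cA$ be a right exact functor and $H:\cA'\to\cB'$ a left exact functor between abelian categories. The triples $(X,Y,\phi:GY\to X)$ form an abelian category, in which exactness is checked on the two components. The same holds for the triples $[U,V,\psi:V\to HU]$. Let $\sS=\sS(G)$ and $\sF=\sF(H)$ be the full subcategories where $\phi$ is monic and $\psi$ is epic, respectively. A short exact sequence in $\sS$ or $\sF$ means a componentwise exact one.

The functors $iX=(X,0,0)$, $jY=(GY,Y,\Id)$, $i'U=[U,HU,\Id]$ and $j'V=[0,V,0]$ are fully faithful, and $i$ and $j'$ are exact. Standard equivalences $\sS\to\sF$ are defined as before. We have $\sF(H)^{op}=\sS(H^{op})$, with $j'$ and $i'$ in the roles of $i$ and $j$, respectively. The word ``dually'' refers to this identification.

Objects $L=(X,Y,\phi)\in\sS$ and $L'=[U,V,\psi]\in\sF$ have {\it canonical sequences}
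$$0\to jY\to L\to i\Cok\phi\to0,\qquad 0\to j'\Ker\psi\to L'\to i'U\to0.$$
The following natural isomorphisms are immediate:
\begin{equation}\label{hom}
\begin{aligned}
\Hom(i-,L)&\cong\Hom(-,X), &\qquad \Hom(L',j'-)&\cong\Hom(V,-),\\
\Hom(j-,L)&\cong\Hom(-,Y), & \Hom(L',i'-)&\cong\Hom(U,-),\\
\Hom(L,i-)&\cong\Hom(\Cok\phi,-), & \Hom(j'-,L')&\cong\Hom(-,\Ker\psi).
\end{aligned}
\end{equation}

\begin{lem}\label{basic}
The following hold in $\sS$, and also in $\sF$ with $i',j'$ in place of $i,j$.

$(1)$ The middle term of a short exact sequence lies in $\Ima i$ if and only if both end terms do. The same is true for $\Ima j$.

$(2)$ $L\in\Ima i$ if and only if $\Hom(\Ima j,L)=0;$ and $L\in\Ima j$ if and only if $\Hom(L,\Ima i)=0$.

$(3)$ Every short exact sequence $0\to iX\to L\to jY\to0$ splits.
\end{lem}
\begin{proof}
An object $(X,Y,\phi)$ lies in $\Ima i$ if and only if $Y=0$, and in $\Ima j$ if and only if $\Cok\phi=0$. Both $L\mapsto Y$ and $L\mapsto\Cok\phi$ preserve short exact sequences in $\sS$, the latter by the Snake Lemma. This gives (1), and (2) follows from \eqref{hom}. In (3), the second component of $L\to jY$ is invertible, so $\Id_{jY}$ lifts to $L$ by \eqref{hom}. The assertions for $\sF$ are dual.
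\end{proof}

The exact structure is intrinsic, even when $G$ and $H$ are not exact.

\begin{prop}\label{exact}
A sequence $L_1\stackrel f\to L_2\stackrel h\to L_3$ in $\sS$ is short exact if and only if $f$ is a kernel of $h$ and $h$ is a cokernel of $f$ in the category $\sS$. The same holds in $\sF$. Hence every equivalence between categories of these two kinds preserves short exact sequences.
\end{prop}
\begin{proof}
Only the ``if'' part needs a proof. Write $L_n=(X_n,Y_n,\phi_n)$ and $C_n=\Cok\phi_n$. Testing the kernel property on $\Ima i$ and $\Ima j$, we see from \eqref{hom} that $0\to L_1\to L_2\to L_3$ is componentwise exact. Testing the cokernel property on $\Ima i$, we see that $C_1\to C_2\to C_3\to0$ is exact.

Consider the short exact sequence $0\to GY_\bullet\to X_\bullet\to C_\bullet\to0$ of complexes in degrees $1,2,3$. The cohomology of $C_\bullet$ vanishes in degrees $2$ and $3$, so the other two complexes have the same cohomology in degree $3$. As $G$ is right exact, this says that
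$$G\Cok(Y_2\to Y_3)\longrightarrow\Cok(X_2\to X_3)$$
is an isomorphism. Thus the componentwise cokernel of $h$ belongs to $\sS$. It is zero, because $h$ is an epimorphism in $\sS$. The assertion for $\sF$ is dual.
\end{proof}

\subsection{} Now let $\Phi:\sS\to\sF$ be any equivalence, with quasi-inverse $\Psi$. Define full subcategories
$$\cA_0=\{X\in\cA\mid\Phi iX\in\Ima j'\},\qquad\cA_1=\{X\in\cA\mid\Phi iX\in\Ima i'\}.$$
So $\cA_0$ is the part of $\cA$ which is sent to the wrong side. The next lemma shows that it splits off.

\begin{lem}\label{split}
We have $\cA=\cA_0\times\cA_1$, and $GY\in\cA_1$ for all $Y\in\cB$.
\end{lem}
\begin{proof}
{\bf Step 1.} Since $\Phi i$ is exact, Lemma \ref{basic}(1) shows that $\cA_0$ and $\cA_1$ are Serre subcategories. Their intersection is zero, so there are no nonzero maps between them in either direction. Dually, the same is true for
$$\cB'_0=\{V\in\cB'\mid\Psi j'V\in\Ima i\},\qquad\cB'_1=\{V\in\cB'\mid\Psi j'V\in\Ima j\}.$$
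For $X\in\cA$, apply $\Psi$ to the canonical sequence of $\Phi iX$. By Lemma \ref{basic}(1) the result lies in $\Ima i$. We obtain an exact sequence
\begin{equation}\label{filt}
0\to X_0\to X\to X_1\to0,\qquad X_0\in\cA_0,\ X_1\in\cA_1.
\end{equation}

{\bf Step 2.} Let $X_0\in\cA_0$ and $Y\in\cB$. Then $\Phi iX_0\cong j'V_0$ with $V_0\in\cB'_0$. Let $j'K$ be the first term of the canonical sequence of $\Phi jY$. Applying $\Psi$ and Lemma \ref{basic}(1) gives $K\in\cB'_1$. By \eqref{hom},
$$\Hom(X_0,GY)\cong\Hom(iX_0,jY)\cong\Hom(j'V_0,\Phi jY)\cong\Hom(V_0,K)=0.$$
Taking $X=GY$ in \eqref{filt}, we get $GY\in\cA_1$. Dually, $HU\in\cB'_1$ for all $U\in\cA'$.

\vskip5pt
{\bf Step 3.} Let $X\in\cA$, and write $\Phi iX=[U,V,\psi]$. By Step 1, $\Psi j'\Ker\psi\cong iX_0$ and $\Psi i'U\cong iX_1$. Apply $\Psi j'$ to
$$0\to\Ker\psi\to V\to HU\to0.$$
The resulting short exact sequence starts in $\Ima i$ and, by Step 2, ends in $\Ima j$. It splits by Lemma \ref{basic}(3). Since $\Psi j'$ is fully faithful, $\psi$ is a split epimorphism. Therefore $\Phi iX\cong j'\Ker\psi\oplus i'U$, and $X\cong X_0\oplus X_1$.
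\end{proof}

\begin{lem}\label{serre}
Suppose that $\cA_0=0$. Then $\Phi i\cong i'\sigma$ for a fully faithful exact functor $\sigma:\cA\to\cA'$. The subcategory $\Ima\sigma$ is a Serre subcategory, closed under all products which exist in $\cA'$. If $\sigma$ is dense, then $\Phi$ is standard.
\end{lem}
\begin{proof}
Let $\sigma X$ be the first component of $\Phi iX$. Then $\sigma$ is exact by Proposition \ref{exact}. By Lemma \ref{split} the canonical map $\Phi iX\to i'\sigma X$ is invertible, so $\sigma$ is fully faithful.

Let $U_Y$ be the first component of $\Phi jY$. An object $U$ lies in $\Ima\sigma$ if and only if $\Psi i'U\in\Ima i$. By Lemma \ref{basic}(2) and \eqref{hom}, this gives
$$\Ima\sigma=\{U\in\cA'\mid\Hom(U_Y,U)=0\ \text{for all}\ Y\in\cB\}.$$
Hence $\Ima\sigma$ is closed under subobjects, extensions and products. In particular, any quotient of $\sigma X$ is the cokernel of a map $\sigma X'\to\sigma X$. It lies in $\Ima\sigma$, since $\sigma$ is full and exact. Finally, if $\sigma$ is dense, then $\Phi$ takes $\Ima i$ onto $\Ima i'$, and therefore $\Ima j$ onto $\Ima j'$ by Lemma \ref{basic}(2).
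\end{proof}

\section{\bf Standard equivalences via adjoint pairs}

\subsection{} Let $\Phi:\sS\to\sF$ be standard. Choose equivalences $\sigma:\cA\to\cA'$ and $\tau:\cB\to\cB'$, and natural isomorphisms $\Phi i\cong i'\sigma$ and $\Phi j\cong j'\tau$. By \eqref{hom}, the action of $\Phi$ on $\Hom(iX,jY)$ becomes a natural isomorphism
\begin{equation}\label{theta}
\theta:\ \Hom_\cA(X,GY)\longrightarrow\Hom_{\cB'}(H\sigma X,\tau Y).
\end{equation}
Call any triple $(\sigma,\tau,\theta)$, consisting of two equivalences and a natural isomorphism \eqref{theta}, an {\it adjunction datum}. An isomorphism $(\sigma,\tau,\theta)\to(\sigma_1,\tau_1,\theta_1)$ is a pair of isomorphisms $s:\sigma\to\sigma_1$ and $t:\tau\to\tau_1$ such that $\theta_1(v)H(s_X)=t_Y\theta(v)$ for all $v:X\to GY$.

\begin{prop}\label{data}
This construction is a bijection from the isomorphism classes of standard equivalences to the isomorphism classes of adjunction data.
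\end{prop}

The functor built in Step 2 below is modelled on the cokernel functor of [RS] and the relative Nakayama functor of [GKKP].

\begin{proof}
As $i'$ and $j'$ are fully faithful, the data arising from the various choices for $\Phi$ form exactly one isomorphism class. This class depends only on the isomorphism class of $\Phi$.

\vskip5pt
{\bf Step 1.} We show that the datum determines $\Phi$. Let $c_Y:iGY\to jY$ be the map with components $\Id_{GY}$ and $0$. Each $L=(X,Y,\phi)\in\sS$ has a natural short exact sequence
$$0\longrightarrow iGY\xrightarrow{\ \binom{-i\phi}{c_Y}\ }iX\oplus jY\longrightarrow L\longrightarrow0.$$
By Proposition \ref{exact}, $\Phi L$ is naturally isomorphic to the componentwise cokernel of a map $i'\sigma GY\to i'\sigma X\oplus j'\tau Y$. Its two entries are $-i'\sigma(\phi)$ and the map given by $\theta(\Id_{GY})$. They depend only on the datum.

\vskip5pt
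{\bf Step 2.} We show that every datum occurs. The functors $\sigma$ and $\tau$ induce an equivalence $\sF(\tau^{-1}H\sigma)\to\sF(H)$. So we may assume that $\sigma$ and $\tau$ are identity functors. Then $\theta$ makes $H$ left adjoint to $G$, and hence both are exact. Let $\eta:\Id\to GH$ be the unit and $\varepsilon:HG\to\Id$ the counit, so that $\theta(v)=\varepsilon_YH(v)$.

For $L=(X,Y,\phi)\in\sS$, let $\pi:X\to C$ be the cokernel of $\phi$, and form the pushout
$$\xymatrix@R=0.6cm{
0\ar[r]&HGY\ar[r]^-{H\phi}\ar[d]_{\varepsilon_Y}&HX\ar[r]^-{H\pi}\ar[d]^u&HC\ar[r]\ar@{=}[d]&0\\
0\ar[r]&Y\ar[r]^-\kappa&Z\ar[r]^-\psi&HC\ar[r]&0.}$$
This defines a functor $\Phi:\sS\to\sF$, $L\mapsto[C,Z,\psi]$. Dually, for $L'=[U,V,\psi]\in\sF$ with $K=\Ker\psi$, pull back $0\to GK\to GV\to GHU\to0$ along $\eta_U$. We get $0\to GK\stackrel{\phi'}\to W\to U\to0$, and put $\Psi L'=(W,K,\phi')$.

Let $\hat u=G(u)\eta_X:X\to GZ$. Naturality of $\eta$ and a triangle identity give
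$$\hat u\phi=G(\kappa)G(\varepsilon_Y)\eta_{GY}=G(\kappa),\qquad G(\psi)\hat u=GH(\pi)\eta_X=\eta_C\pi.$$
Thus $(\Id,\hat u,\eta_C)$ is a morphism from $0\to GY\to X\to C\to0$ to $0\to GY\to GZ\to GHC\to0$. It identifies the first sequence with the pullback of the second along $\eta_C$, naturally in $L$. So $\Psi\Phi\cong\Id$, and dually $\Phi\Psi\cong\Id$.

For $L=iX$ we can take $Z=HX$ and $u=\Id$. For $L=jY$ we can take $Z=Y$ and $u=\varepsilon_Y$. Hence $\Phi i\cong i'$ and $\Phi j\cong j'$. Under these isomorphisms, $\Phi$ sends the map $iX\to jY$ given by $v$ to the map given by $\varepsilon_YH(v)=\theta(v)$, as required.
\end{proof}

\subsection{} We return to modules. The translation of adjunction data into bimodules is the usual one (cf. [Mo], [CDM]). For use in Section 6 we allow two bimodules.

\begin{prop}\label{bimod}
Let $_AM_B$ and $_{A'}N_{B'}$ be bimodules. If there is a standard equivalence $\Phi:\sS(A,M,B)\to\sF(A',N,B')$, then $M_B$ and $_{A'}N$ are projective.

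If they are projective, then the isomorphism classes of standard equivalences correspond bijectively to those of triples $(P,Q,g)$, where $_{A'}P_A$ and $_{B'}Q_B$ are invertible and $g:{}^*N\otimes_{A'}P\to Q\otimes_BM^*$ is a bimodule isomorphism. The equivalence attached to $(P,Q,g)$ satisfies
$$\Phi i\cong i'(P\otimes_A-),\qquad\Phi j\cong j'(Q\otimes_B-).$$
\end{prop}
\begin{proof}
Here $G=M\otimes_B-$ and $H=\Hom_{A'}(N,-)$. Given a datum, $\tau^{-1}H\sigma$ is left adjoint to $G$. So $H$ is right exact, and $_{A'}N$ is projective. Put $E=\tau^{-1}H\sigma A$. Taking $X=A$ in \eqref{theta} gives $M\otimes_B-\cong\Hom_B(E,-)$. Thus $_BE$ is projective, and so is $M_B\cong\Hom_B(E,B)$.

Now let $M_B$ and $_{A'}N$ be projective. By Morita theory, we may take $\sigma=P\otimes_A-$ and $\tau=Q\otimes_B-$ with $P$ and $Q$ invertible. We have $H\cong{}^*N\otimes_{A'}-$ and $G\cong\Hom_B(M^*,-)$, so
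$$\Hom_A(X,GY)\cong\Hom_B(M^*\otimes_AX,Y)\cong\Hom_{B'}(Q\otimes_BM^*\otimes_AX,\tau Y).$$
By the Yoneda Lemma, $\theta$ amounts to a natural isomorphism ${}^*N\otimes_{A'}P\otimes_AX\to Q\otimes_BM^*\otimes_AX$. Natural transformations of tensor functors are bimodule maps. Hence $\theta$ corresponds to an isomorphism $g$, and the condition for an isomorphism of data becomes $g_1(1\otimes s)=(t\otimes1)g$. Apply Proposition \ref{data}.
\end{proof}

We also need the Eilenberg-Watts argument in the following form.

\begin{lem}\label{watts}
Let $M_B$ be projective, and let $E:\sS(A,M,B)\to\md\Lambda$ be an additive functor preserving short exact sequences. Then $E\cong E(\Lambda)\otimes_\Lambda-$.
\end{lem}
\begin{proof}
Identifying $L$ with $\Hom_\Lambda(\Lambda,L)$ gives a natural map $E(\Lambda)\otimes_\Lambda L\to EL$, which is invertible for free $L$. Since $M_B$ is projective, $\sS(A,M,B)$ is closed under submodules. Hence $E$ takes a free presentation of $L$ to an exact sequence, and the map is invertible for all $L$.
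\end{proof}

\section{\bf Proof of Theorem \ref{main}}

\subsection{} Write $\sS=\sS(A,M,B)$ and $\sF=\sF(A,M,B)$. The central idempotents of $\Lambda$ are diagonal, so its blocks have the form $\Lambda_t=\tri{A_t}{M_t}{B_t}$, where $A_t$ or $B_t$ may be zero. Let $\tri{\bar A}M{\bar B}$ be the product of the blocks with $M_t\ne0$. No nonzero central idempotent $c$ of $\bar A$ annihilates $M$, since $\tri c00$ would then be a sum of block idempotents with $M_t=0$.

\begin{lem}\label{blocks}
Every equivalence $\sS\to\sF$ restricts to an equivalence $\sS(\bar A,M,\bar B)\to\sF(\bar A,M,\bar B)$.
\end{lem}
\begin{proof}
The blocks give finite product decompositions $\sS=\prod\sS_t$ and $\sF=\prod\sF_t$. A product decomposition of $\sS_t$ induces one of the category of projective $\Lambda_t$-modules, and hence, by projective presentations, one of $\md{\Lambda_t}$. So all the projectives lie in one factor, and the other factor is zero. Thus $\sS_t$ is indecomposable. The same argument with injective modules applies to $\sF_t$. Consequently an equivalence matches the factors $\sS_t$ bijectively with the factors $\sF_t$.

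It remains to see that each of $\sS_t$ and $\sF_t$ is abelian if and only if $M_t=0$. If $M_t=0$, both equal $\md{\Lambda_t}$. If $\sS_t$ is abelian, then the inclusion $iM_t\to jB_t$ is a kernel of its cokernel in $\sS_t$. Proposition \ref{exact} gives $(0,B_t,0)\in\sS_t$, so $M_t=0$. If $\sF_t$ is abelian, the same argument for the surjection $i'X\to j'\Hom_{A_t}(M_t,X)$ gives $[X,0,0]\in\sF_t$ for every $A_t$-module $X$. Taking $X=M_t$ shows that $M_t=0$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{main}} The equivalence of (ii) and (iii), and the bijection in (2), follow from Proposition \ref{bimod}.

\vskip5pt
$(2)$ Suppose that no nonzero central idempotent of $A$ annihilates $M$, and let $\Phi$ be an equivalence. By Lemma \ref{split}, $\cA_0=\md{Ac}$ for a central idempotent $c$ of $A$, and $cM=0$ because $M=GB\in\cA_1$. So $\cA_0=0$, and Lemma \ref{serre} gives an equivalence $\sigma$ from $\md A$ onto a Serre subcategory of $\md A$. Thus $\sigma$ induces an injective self-map of the finite set of isomorphism classes of simple $A$-modules. It follows that $\Ima\sigma$ contains all simple modules, and hence all modules. By Lemma \ref{serre}, $\Phi$ is standard.

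\vskip5pt
$(1)$ Only ${\rm (i)}\Rightarrow{\rm (iii)}$ remains, and we may assume $M\ne0$. By Lemma \ref{blocks} and (2), $M$ is twisted exchangeable over $\bar A$ and $\bar B$. Extend $P$ and $Q$ by the regular bimodules on the remaining blocks of $A$ and $B$. This gives (iii).

\vskip5pt
$(3)$ By (1), $M$ is projective on both sides. In this situation we use the following facts from [XZZ, Thm. 1.1, Prop. 2.2, Subsection 2.4, Section 4].

(a) The projective objects of the exact category $\sS$ form $\add\Lambda$, and the injective objects of $\sF$ form $\add\D\Lambda$.

(b) The injective objects of $\sS$ form $\add T_0$, for a cotilting module $T_0$ with $\sS={}^\perp T_0$. Likewise, the injective objects of the category $\D\sF$ of right modules form the additive closure of a cotilting right module.

Let $\Phi$ be $R$-linear, with quasi-inverse $\Psi$. Then $R$ acts centrally on the bimodule $W=\Phi(\Lambda)$. Put $T=\D W$. By Proposition \ref{exact} and Lemma \ref{watts},
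$$\Phi\cong W\otimes_\Lambda-\cong\D\Hom_\Lambda(-,T).$$
As a left module, $T\cong\Hom_\Lambda(\Phi\Lambda,\D\Lambda)\cong\Psi(\D\Lambda)$. Since $\Psi$ is an equivalence of exact categories, $\add({}_\Lambda T)=\add T_0$. As a right module, $T$ is the image of $\Lambda$ under the exact duality $\D\Phi:\sS\to\D\sF$. So $\add(T_\Lambda)$ consists of the injective objects of $\D\sF$, and $T_\Lambda$ is cotilting too. $\hfill\square$

\section{\bf Existence and uniqueness of RSS equivalences}

\subsection{\bf Proof of Theorem \ref{exist}} An RSS equivalence is standard. By Proposition \ref{bimod}, its existence forces $M$ to be projective on both sides. The standard equivalence attached to $(P,Q,g)$ is an RSS equivalence if and only if
$$P\otimes_AX\cong X\quad\text{and}\quad Q\otimes_BY\cong Y\qquad\text{for all }X,\ Y.$$
An invertible bimodule $P$ with $_AP\cong{}_AA$ is isomorphic to $A_\alpha$ for an automorphism $\alpha$, and $A_\alpha\otimes_AX\cong{}_{\alpha^{-1}}X$. So the displayed condition says that $P\cong A_\alpha$ and $Q\cong B_{\beta^{-1}}\cong{}_\beta B$ with $\alpha$ and $\beta$ stationary. Then \eqref{twist} reads $({}^*M)_\alpha\cong{}_\beta(M^*)$. This proves (1). The equivalence is a natural RSS equivalence if and only if $P\cong A$ and $Q\cong B$ as bimodules, which proves (2). $\hfill\square$

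\subsection{\bf Proof of Theorem \ref{unique}} An automorphism $\gamma$ of $\Lambda$ fixing $e$ is a triple $(\alpha,\mu,\beta)$, where $\alpha\in\Aut(A)$, $\beta\in\Aut(B)$, and $\mu$ is an additive bijection of $M$ with $\mu(amb)=\alpha(a)\mu(m)\beta(b)$. We have
$${}_\gamma(X,Y,\phi)=({}_\alpha X,\ {}_\beta Y,\ \phi(\mu\otimes1)).$$
So twisting by $\gamma$ is an autoequivalence of $\sS$, and there are natural isomorphisms
\begin{equation}\label{tw}
{}_\gamma(iX)\cong i({}_\alpha X),\qquad{}_\gamma(jY)\cong j({}_\beta Y).
\end{equation}

$(1)$ Fix an RSS equivalence $\Phi$. By \eqref{tw}, $\gamma\cdot\Phi$ is an RSS equivalence if and only if $\alpha$ and $\beta$ are stationary. Moreover, $\gamma\cdot\Phi\cong\Phi$ if and only if twisting by $\gamma$ is isomorphic to $\Id_\sS$. This holds if $\gamma$ is inner. Conversely, evaluating such an isomorphism at $\Lambda\in\sS$ gives ${}_\gamma\Lambda\cong\Lambda$ as bimodules, so $\gamma$ is inner. Thus $\Gamma(A,M,B)$ acts freely.

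Let $\Phi_1$ be another RSS equivalence, and put $E=\Phi^{-1}\Phi_1$. Then $E$ fixes $iA=\Lambda e$ and $jB=\Lambda(1-e)$ up to isomorphism. Choose an isomorphism $E(\Lambda)\cong\Lambda$ of left modules which respects these two summands. As $E$ is fully faithful, the right action on $E(\Lambda)$ is then given by an automorphism of $\Lambda$ fixing $e$; call it $\gamma^{-1}$. By Proposition \ref{exact} and Lemma \ref{watts},
$$E\cong\Lambda_{\gamma^{-1}}\otimes_\Lambda-\cong{}_\gamma(-).$$
Hence $\Phi_1\cong\gamma\cdot\Phi$, and the action is transitive.

\vskip5pt
$(2)$ By Theorem \ref{exist} we can take $\Phi$ natural. By \eqref{tw}, $\gamma\cdot\Phi$ is natural if and only if $\alpha$ and $\beta$ are inner. The inner automorphisms of $\Lambda$ fixing $e$ are the conjugations by diagonal units. Modulo these we may therefore assume $\gamma=(\Id,\mu,\Id)$, with $\mu\in\Aut({}_AM_B)$. Such a $\gamma$ is inner if and only if $\mu(m)=umv$ for some $u\in Z(A)^\times$ and $v\in Z(B)^\times$. $\hfill\square$

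\subsection{} We illustrate the theorems. Let $k$ be a field.

\begin{exm}\label{quantum}
{\it An RSS equivalence for a bimodule which is not exchangeable.} Let $q\in k\setminus\{0,1\}$, and put
$$A=k\langle x,y\rangle/(x^2,\ y^2,\ xy-qyx),\qquad B=k[x]/(x^2)\subseteq A,\qquad M={}_AA_B.$$
Then $M=B\oplus yB$ is free on both sides, and ${}^*M={}_BA_A$. The actions on $M^*$ are $(bfa)(m)=bf(am)$. Define $t\in M^*$ by $t(b_0+yb_1)=b_1$. Then $(ty)(b_0+yb_1)=b_0$, so $t$ and $ty$ form a basis of $_BM^*$. Also $tx=qxt$. Hence $a\mapsto ta$ is a surjective bimodule map ${}^*M\to{}_\beta(M^*)$, where $\beta(x)=qx$. It is bijective, as both sides have dimension $4$. Since $\beta$ is stationary, an RSS equivalence exists.

Suppose that $h:{}_BA_A\to M^*$ is a bimodule isomorphism. Then $h(1)=tu$ for a unit $u$ of $A$, and $xh(1)=h(1)x$ gives $xu=qux$. Modulo ${\rm rad}^2A$ this forces $q=1$, a contradiction. So $M$ is not exchangeable.
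\end{exm}

\begin{exm}\label{norss}
{\it Equivalent categories without an RSS equivalence.} Let $A$ be the radical square zero algebra of the quiver $1\rightleftarrows2$, let $B=k$, and let $M=Ae_1$. By Example \ref{selfinj}, $\sS\simeq\sF$. For the simple module $S={\rm soc}\,M$ we have $\Hom_A(M,S)=0$. Thus $\Hom(iS,jk)\ne0$ while $\Hom(i'S,j'k)=0$, and there is no RSS equivalence.
\end{exm}

\begin{exm}\label{many}
{\it Failure of uniqueness on objects.} For $B=A$ and $M=A^n$, the group in Theorem \ref{unique}(2) is ${\rm GL}_n(Z(A))/Z(A)^\times$. So for $n=1$ the natural RSS equivalence is unique.

Take $n=2$, $A=k[x]/(x^2)$ and $X=A\oplus k$. Each isomorphism $\phi:M\otimes_Ak=k^2\to{\rm soc}\,X$ gives an object $(X,k,\phi)$ of $\sS$. The line $\ell=\phi^{-1}(xX)\subseteq k^2$ is an isomorphism invariant of this object, and every line occurs. Twisting by $\mu\in{\rm GL}_2(k)$ replaces $\ell$ by $\mu^{-1}\ell$. Since ${\rm PGL}_2(k)$ acts faithfully on lines, it indexes a family of natural RSS equivalences, any two of which take non-isomorphic values on some object.
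\end{exm}

\section{\bf Bimodules over arbitrary rings}

\subsection{} In this section rings and modules are arbitrary. The following construction shows that an equivalence $\sS(A,M,B)\to\sF(A',N,B')$ between the categories of two different bimodules need not be standard, nor force $M_B$ to be flat.

\begin{exm}\label{reflect}
Let $C$ be a $k$-algebra with an idempotent $f$ such that $fCf=kf\ne0$. Put $C^+=\tri C{Cf}k$ and $C^-=\tri k{fC}C$. A $C^+$-module is a $C$-module $Y$ with a linear map $V\to fY$. A $C^-$-module is a $C$-module $Y$ with a linear map $fY\to W$. Regard $C$-modules as $C^\pm$-modules via the projections $C^\pm\to C$. Then
$$fC\otimes_{C^+}(Y,V)=\Cok(V\to fY),\qquad\Hom_{C^-}(Cf,(Y,W))=\Ker(fY\to W).$$
Hence both $\sS(k,fC,C^+)$ and $\sF(C^-,Cf,k)$ are the category of $C$-modules $Y$ together with an exact sequence $V\to fY\to W$ of vector spaces. So they are equivalent. But $fC$ is not flat over $C^+$, since tensoring takes the inclusion $(Cf,0)\subseteq(Cf,k)$ to the map $k\to0$.
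\end{exm}

\subsection{\bf Proof of Theorem \ref{rings}} Section 2 and Proposition \ref{data} were proved for abelian categories. In the proof of Proposition \ref{bimod}, the functors $\Hom_{A'}(N,-)$ and $\Hom_B(E,-)$ now also preserve direct sums. So $_{A'}N$, $_BE$ and $M_B$ are finitely generated projective, and the rest of that proof is unchanged. Lemma \ref{watts} holds for functors which preserve direct sums. This includes the autoequivalences of $\sS$, since $\sS$ is closed under direct sums.

\vskip5pt
$(1)$ With these remarks, the proofs in Subsections 5.1 and 5.2 apply word for word.

\vskip5pt
$(2)$ By the chain condition, $A$, $B$ and hence $\Lambda$ have finitely many central idempotents. So Lemma \ref{blocks} holds. In Subsection 4.2, only the density of $\sigma$ needs a new proof.

By Lemma \ref{serre}, $\sigma$ is fully faithful and exact, and its image is closed under submodules, quotients and products. In particular $\sigma$ preserves products, and by induction $\Ima\sigma^n$ has the same three closure properties. Let $I_n$ be the intersection of the annihilators of the modules in $\Ima\sigma^n$. Then $A/I_n$ embeds in a product of such modules, so $\Ima\sigma^n$ consists of all $A/I_n$-modules. The chain $I_1\subseteq I_2\subseteq\cdots$ stops, whence $\Ima\sigma^n=\Ima\sigma^{n+1}$ for some $n$. As $\sigma^n$ is fully faithful, $\sigma$ is dense.

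\vskip5pt
$(3)$ Let $C$ be the $k$-algebra with basis $1$, $f_m$, $d_m$ $(m\in\mathbb Z)$, where the $f_m$ are orthogonal idempotents, $d_m=f_{m-1}d_mf_m$, and $d_ld_m=0$ for all $l,m$. The spaces $Cf_m$ and $f_mC$ have dimension $2$. The multiplication $f_mC\times Cf_{m+1}\to kd_{m+1}$ is a perfect pairing, so $\Hom_k(f_mC,k)\cong Cf_{m+1}$ as $C$-modules.

Form $C^\pm$ as in Example \ref{reflect}, with $f=f_0$. For $m\ge1$ we have $f_mCf_0=0=f_0Cf_{-m}$, and therefore
$$f_mC^+=f_mC,\quad C^+f_m=Cf_m,\quad C^-f_{-m}=Cf_{-m},\quad f_{-m}C^-=f_{-m}C.$$
Define
$$(A_n,M_n,B_n)=\begin{cases}(k,\ f_{-n}C,\ C^+),&n\le0,\\(C^-,\ Cf_{1-n},\ k),&n\ge1.\end{cases}$$
Let $n\ne0$. Then $A_n=A_{n+1}$ and $B_n=B_{n+1}$. The right module $M_n$ is a direct summand of $B_n^2$, and the left module $M_{n+1}$ is a direct summand of $A_{n+1}^2$. Moreover $M_n^*\cong{}^*M_{n+1}$ as bimodules: both are $Cf_{-n}$ if $n\le-1$, and both are $f_{-n}C$ if $n\ge1$.

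For $J\subseteq\mathbb Z$, let $(A_J,M_J,B_J)$ be the product of these triples over $n\in J$. Put $J=\mathbb Z\setminus\{0\}$ and $J'=\mathbb Z\setminus\{1\}$. The direct summands above are given by idempotent $2\times2$ matrices. Taking the products of these matrices, we see that $M_J$ is finitely generated projective over $B_J$, with dual $\prod_{n\in J}M_n^*$. Likewise $M_{J'}$ is finitely generated projective over $A_{J'}$, with dual $\prod_{n\in J}{}^*M_{n+1}$. The shift $n\mapsto n+1$ identifies $A_J$ with $A_{J'}$ and $B_J$ with $B_{J'}$. So Proposition \ref{bimod} gives
$$\sS(A_J,M_J,B_J)\simeq\sF(A_{J'},M_{J'},B_{J'}).$$
Example \ref{reflect} gives $\sS(A_0,M_0,B_0)\simeq\sF(A_1,M_1,B_1)$. The product of these two equivalences is an equivalence
$$\sS(A_{\mathbb Z},M_{\mathbb Z},B_{\mathbb Z})\simeq\sF(A_{\mathbb Z},M_{\mathbb Z},B_{\mathbb Z}).$$
However, $M_{\mathbb Z}$ is not flat over $B_{\mathbb Z}$, since $M_0$ is not flat over $B_0$. $\hfill\square$

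\end{document}
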